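\documentclass[11pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Proj}{Proj}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\frp}{\mathfrak{p}}

\begin{document}

\title[A short proof of Ito's criterion]{A short proof of Ito's criterion for Mori dream spaces with Picard number two}
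\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito proved that a projective variety with Picard number two is a Mori dream space if it carries two suitable collections of divisors with empty intersection.
We give a short proof, which shows that the Cox ring is a finite module over the subring generated by the equations of these divisors.
\end{abstract}

\maketitle

\section{Introduction}\label{section_intro}

Hu and Keel \cite{HK} singled out Mori dream spaces as a class of varieties on which the minimal model program can be run for every divisor.
They also characterized them by the finite generation of the Cox ring.

The definition involves the convex cones $\Nef(X)$ and $\Mov(X)$ in $N^1(X)_{\R}$ spanned by the nef and by the movable classes.
We write $\Eff(X)$ for the cone spanned by the effective classes.

\begin{defn}\label{def_SQM}
A \textit{small model} of a normal projective variety $X$ is a normal projective variety $Y$ with a birational map $X \dashrightarrow Y$ which is an isomorphism in codimension one.
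It is a \textit{small $\Q$-factorial modification (SQM)} if $Y$ is $\Q$-factorial.
\end{defn}

\begin{defn}\label{def_MDS}
A \textit{Mori dream space} is a normal projective variety $X$ with three properties:
\begin{itemize}
\item[i)] $X$ is $\Q$-factorial, and $\Pic(X)_{\Q} = N^1(X)_{\Q}$;
\item[ii)] finitely many semiample divisors span the cone $\Nef(X)$;
\item[iii)] $\Mov(X)$ is the union of the pullbacks of the nef cones of finitely many SQMs of $X$, all of which have property ii).
\end{itemize}
\end{defn}

Among $\Q$-factorial projective varieties, the toric ones and the log Fano ones are Mori dream spaces \cite{HK}, \cite{BCHM}.
For Picard number two, Ito found a criterion which makes no assumption on the canonical class.

\begin{thm}[{\cite[Theorem 1.3]{It}}]\label{main}
Let $X$ be an $n$-dimensional normal $\Q$-factorial projective variety such that $\Pic(X)_{\Q} = N^1(X)_{\Q}$ has dimension $2$.
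Let $D_1,\ldots,D_r$ and $D'_1,\ldots,D'_{r'}$, where $2 \leq r,r' \leq n$, be nonzero effective Weil divisors satisfying
\begin{itemize}
\item[a)] $\Cone (D_1,\ldots,D_{r}) \cap \Cone(D'_1,\ldots, D'_{r'}) = \{ 0 \}$,
\item[b)] $D_1 \cap \cdots \cap D_{r}=\emptyset$ and $D'_1 \cap \cdots \cap D'_{r'}= \emptyset$.
\end{itemize}
Then $X$ is a Mori dream space.
\end{thm}

Ito's proof, the only earlier one we know, crosses the movable cone one wall at a time.
It builds each flip by a blow up, a contraction and a normalization, carries an auxiliary four-part condition through an induction, and ends with a case analysis of the edges of the cone.

We replace this by one dimension count.
Fix very ample divisors $L_1,L_2$ whose classes form a basis of $N^1(X)_{\Q}$, and consider the Cox ring
\[
R = \bigoplus_{L \in \Lambda} H^0(X,L), \qquad \Lambda = \Z L_1 \oplus \Z L_2 .
\]
Every divisor has a positive multiple which is linearly equivalent to an element of $\Lambda$, and passing to positive multiples affects neither a) nor b).
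So we may assume that $D_i$ and $D'_j$ are the zero divisors of homogeneous elements $x_i$ and $y_j$ of $R$.

\begin{thm}\label{finite}
In the situation of Theorem \ref{main}, $R$ is a finite module over its subring $S=\C[x_1,\ldots,x_r,y_1,\ldots,y_{r'}]$.
\end{thm}

The reason is that a) and b) make $R$ integral over $S$ away from the loci $x_1=\cdots=x_r=0$ and $y_1=\cdots=y_{r'}=0$.
These loci have dimension at most $r'$ and $r$, while $S$ has dimension $n+2$.
Thus they have codimension at least two and can be ignored.

Theorem \ref{main} follows at once from Theorem \ref{finite} and the characterization of Hu and Keel.
We also prove the implication of theirs that we need, so that the whole argument rests on textbook facts.
As a by-product, the effective cone can be read off from the given divisors.

\begin{cor}\label{cor_eff}
In the situation of Theorem \ref{main}, we have
\[
\Eff(X)=\Cone(D_1,\ldots,D_r,D'_1,\ldots,D'_{r'})
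\]
and $r+r' \geq n+2$. If $r+r'=n+2$, then $S$ is a polynomial ring.
\end{cor}

\begin{rem}
Discarding a locus of codimension two is a familiar way to compute the Cox ring of a subvariety of a Mori dream space.
See Hausen \cite[Section 2]{Ha} and Artebani and Laface \cite[Theorem 2.1]{AL}, and compare Jow \cite{Jo}.
The closest work is that of Herrera, Laface and Ugaglia \cite[Theorem 1 and Section 2]{HLU}.
They write such a Cox ring as an intersection of localizations, and identify it with a normalization by a codimension two test.
Our proof of Theorem \ref{finite} ends with the same test.
These papers start from an embedding into an ambient space with the same class group, which Theorem \ref{main} does not provide.
Our contribution is Lemma \ref{local}, which takes the place of the embedding, and the observation that Ito's bound $r,r' \leq n$ then gives the required codimension.
\end{rem}

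\subsection*{Notation}
The ground field is $\C$, and divisors are Weil divisors.
A divisor is movable if some positive multiple of it has base locus of codimension at least two.
We regard $\Lambda$ also as a lattice in $N^1(X)_{\R}$.
For $0 \neq L \in \Lambda$, we put $R(L)=\bigoplus_{k \geq 0} H^0(X,kL) \subset R$.

\section{Proof of Theorem \ref{main}}\label{section_proof}

We first prove Theorem \ref{finite}, and then pass from the ring to the SQMs.
The first part uses three standard facts.

\begin{itemize}
\item[(F1)] If $z_0,\ldots,z_N \in H^0(X,L)$ have no common zero, then $R(L)$ is a finite module over $\C[z_0,\ldots,z_N]$.
This is Serre's finiteness theorem \cite{Se} for the module $\bigoplus_{k \geq 0} H^0(\PP^N,\mathcal{F}(k))$, where the coherent sheaf $\mathcal{F}$ is the direct image of $\calo_X$ under $(z_0:\cdots:z_N)$.
\item[(F2)] The integral closure of a finitely generated $\C$-domain in a finite extension of its fraction field is a finite module over it \cite[Corollary 13.13]{Ei}.
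\item[(F3)] A normal noetherian domain is the intersection of its localizations at the primes of height one \cite[Corollary 11.4]{Ei}.
\end{itemize}

View $R$ as a subring of the field $K=\C(X)(t_1,t_2)$, by writing a section of $m_1L_1+m_2L_2$ as a rational function times $t_1^{m_1}t_2^{m_2}$.
Since $L_1$ and $L_2$ are very ample, $K$ is the fraction field of $R$.
Let $B$ be the integral closure of $S$ in $K$.

\begin{lem}\label{local}
For all $i$ and $j$, we have $R \subset B[1/(x_iy_j)]$.
\end{lem}

\begin{proof}
Nonzero effective divisors have positive degree with respect to $L_1$.
So by a), the two cones meet the affine line $\{D \cdot L_1^{n-1}=1\} \subset N^1(X)_{\R}$ in disjoint closed segments.
Choose $A \in \Lambda$ whose ray passes strictly between these segments.
Then each pair $D_i,D'_j$ is a basis of $N^1(X)_{\Q}$, in which both coordinates of $A$ are positive.
After replacing $A$ by a multiple, we therefore have monomials
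\[
z_{ij}=x_i^{a_{ij}}y_j^{b_{ij}} \in H^0(X,A), \qquad a_{ij},b_{ij}>0 .
\]
By b), every point of $X$ lies outside some $D_i$ and outside some $D'_j$.
Hence the $z_{ij}$ have no common zero, and $R(A) \subset B$ by (F1).

Now fix $i,j$ and a homogeneous element $f \in R$.
As $D_i,D'_j$ is a basis, $f^kx_i^ay_j^b$ has degree $0$ for some integers $k>0$ and $a,b$.
Multiplying by a large power of $z_{ij}$ makes the exponents of $x_i$ and $y_j$ positive, and so gives an element of $R(A) \subset B$.
Thus $f^k$ lies in $B[1/(x_iy_j)]$.
This ring is integrally closed in $K$, so it contains $f$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{finite}}]
By Lemma \ref{local}, the fraction field of $B$ is $K$.
So the finitely generated field $K$ is algebraic, hence finite, over the fraction field of $S$.
By (F2), $B$ is a finite $S$-module.
In particular, $B$ is a finitely generated normal domain of dimension $\operatorname{tr.deg}_{\C} K=n+2$.

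Let $\frp \subset B$ be a prime of height one, so that $\dim B/\frp=n+1$.
If $\frp$ contained every $x_i$, then $B/\frp$ would be finite over the image of $\C[y_1,\ldots,y_{r'}]$, and its dimension would be at most $r' \leq n$.
Hence some $x_i \notin \frp$.
In the same way, $r \leq n$ shows that some $y_j \notin \frp$.
Lemma \ref{local} now gives $R \subset B_{\frp}$.
By (F3), we conclude that $R \subset B$.
Since $S$ is noetherian, $R$ is a finite $S$-module.
\end{proof}

The next statement is a special case of \cite[Proposition 2.9]{HK}, and a reader who knows that result may skip the proof.
Step 1 is the classical argument on finitely generated section rings; compare \cite[Lemma 1.6]{HK} and \cite[Lemma 6.2]{KM}.

\begin{prop}[Hu--Keel]\label{hu_keel}
Let $X$ be a normal $\Q$-factorial projective variety such that $\Pic(X)_{\Q} = N^1(X)_{\Q}$ has dimension $2$.
If $R$ is a finitely generated $\C$-algebra, then $X$ is a Mori dream space.
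\end{prop}

\begin{proof}
Let $F_1,\ldots,F_N$ be the zero divisors of a set of nonconstant homogeneous generators of $R$.
They span $\Eff(X)$, and their rays cut this cone into finitely many closed two-dimensional cones, which we call \textit{chambers}.
We identify divisors on $X$ with their strict transforms on any small model.
This preserves linear equivalence and spaces of sections.

\medskip\noindent
\textbf{Step 1.}
\textit{Every divisor $L$ in the interior of $\Mov(X)$ is ample on some small model.}

Replacing $L$ by a multiple, up to linear equivalence, we may assume that $L=H+M$ with $H,M \in \Lambda$, where $H$ is very ample and $\Bs|M|$ has codimension at least two.
The ring $R(L)$ is normal because $X$ is, and it is finitely generated by Gordan's lemma.
Passing to a further multiple, we may assume that it is generated in degree one.
Then the closure of the image of $X$ under $|L|$ is the normal projective variety $Y=\Proj R(L)$.
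Since $H$ is very ample, $|L|$ embeds $U=X \setminus \Bs|M|$ as an open subset of $Y$.

For $k \geq 0$ we have $H^0(U,kL)=H^0(X,kL)$, so every section of $\calo_Y(k)$ over $U$ extends to $Y$.
If $Y \setminus U$ contained a prime divisor $P$, then $\calo_Y(P) \otimes \calo_Y(k)$ would be globally generated for large $k$, and some section over $U$ would have a pole along $P$.
Hence $Y$ is a small model, and $L$ corresponds to $\calo_Y(1)$.

\medskip\noindent
\textbf{Step 2.}
\textit{Suppose that a divisor $L$ in the interior of a chamber $\sigma$ is ample on a small model $Y$.
Then $Y$ is $\Q$-factorial, and every divisor in $\sigma$ is semiample on $Y$.}

We may assume that $L \in \Lambda$ is very ample on $Y$. Fix $p \in Y$.
Since $H^0(Y,L)$ is spanned by monomials in the generators, some member $\sum c_lF_l$ of $|L|$, with all $c_l \geq 0$, misses $p$.
The interior of $\sigma$ contains $L$ but no $F_l$, so this sum has terms on both sides of $\sigma$.
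Thus there are effective divisors $F,G$ which miss $p$ and satisfy $\sigma \subset \Cone(F,G)$.
Any divisor $D$ is $\Q$-linearly equivalent to $aF+bG$ for some $a,b \in \Q$, so it is $\Q$-Cartier near $p$.
If $D \in \sigma$, then $a,b \geq 0$, so $p$ is not in the stable base locus of $D$.
As $p$ is arbitrary, the claim follows.

\medskip\noindent
\textbf{Step 3.}
\textit{Properties} ii) \textit{and} iii) \textit{hold.}

Let $Y$ be any SQM, for instance $X$ itself.
Its ample classes lie in $\Eff(X)$.
As this cone contains no line, no nonzero element of $\Pic(Y)_{\Q}=\Pic(X)_{\Q}$ is numerically trivial on $Y$, and so $N^1(Y)_{\R}=N^1(X)_{\R}$.
The chambers whose interiors meet the ample cone of $Y$ cover its closure $\Nef(Y)$.
By Step 2, all divisors in these chambers are semiample on $Y$.
Hence $Y$ satisfies ii), and $\Nef(Y) \subset \Mov(X)$.

Likewise, the two-dimensional convex cone $\Mov(X)$ is covered by the chambers whose interiors meet its interior.
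By Steps 1 and 2, each of these finitely many chambers lies in the nef cone of an SQM.
This proves iii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The $\C$-algebra $R$ is finitely generated by Theorem \ref{finite}, so Proposition \ref{hu_keel} applies.
\end{proof}

\section{Examples}\label{section_example}

We prove Corollary \ref{cor_eff} and illustrate it with one of Ito's examples.

\begin{proof}[\textbf{Proof of Corollary \ref{cor_eff}}]
Let $L \in \Lambda$ and $0 \neq f \in H^0(X,L)$.
By Theorem \ref{finite}, there is an equation $f^k+s_1f^{k-1}+\cdots+s_k=0$ with $s_l \in S$, and we may take $s_l$ homogeneous of degree $lL$.
Some $s_l$ is nonzero, so $L$ lies in the cone spanned by the $D_i$ and $D'_j$.
The other assertions hold because the domain $S$ has dimension $n+2$ and is generated by $r+r'$ elements.
\end{proof}

\begin{eg}\label{eg_hyp}
Let $n \geq 3$, $1 \leq a \leq n$ and $b \geq 1$.
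Let $X \subset \PP^1 \times \PP^n$ be given by $\sum_{i=0}^a u^{a-i}v^if_i=0$, where $u,v$ are coordinates on $\PP^1$ and the $f_i$ are general forms of degree $b$ on $\PP^n$.
By the Lefschetz theorem, $L_1=\calo_X(1,1)$ and $L_2=\calo_X(2,1)$ form a basis of $\Pic(X)$.
The proof of \cite[Corollary 1.4]{It} shows that the sections
\[
w_i=\frac{u^{i-1}f_0+u^{i-2}vf_1+\cdots+v^{i-1}f_{i-1}}{v^i} \in H^0(X,\calo_X(-1,b)), \qquad 1 \leq i \leq a,
\]
and general linear forms $l_1,\ldots,l_{n-a}$ on $\PP^n$ have no common zero on $X$.
Take these as the $x_i$, and take $u,v$ as the $y_j$, so that $r+r'=n+2$.
Then the Cox ring of $X$ is finite over the polynomial ring $\C[u,v,w_1,\ldots,w_a,l_1,\ldots,l_{n-a}]$, and
\[
\Eff(X)=\Cone\bigl(\calo_X(1,0),\calo_X(-1,b)\bigr).
\]
Generators and relations for this Cox ring were found by Ottem \cite{Ot}; see also \cite{HLU} and \cite{PIS}.
\end{eg}

\begin{rem}
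The bound $r,r' \leq n$ entered only in the dimension count, and it cannot be relaxed.
For $n \geq 3$, $a \geq n+1$ and $b \geq 2$, a very general hypersurface of bidegree $(a,b)$ in $\PP^1 \times \PP^n$ is not a Mori dream space \cite[Theorem 1.1]{Ot}.
Yet the coordinate hyperplanes of the two factors cut out divisors on it which satisfy a) and b), with $r=n+1$ and $r'=2$.
\end{rem}

\end{document}
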